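\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper, total={5.8in, 8.6in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\renewcommand*{\theobservation}{\Alph{observation}}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newenvironment{claim}{\par\medskip\noindent\textit{Claim. }\itshape}{\par\medskip}
\newcommand{\sep}{\mathit{sep}}
\newcommand{\osep}{\mathit{osep}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{On the guillotine separation number of boxes\\ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of disjoint axis-parallel boxes is \emph{separable} if a sequence of edge-to-edge cuts puts its members into different pieces without damaging any of them. Pach and Tardos asked how many of $n$ disjoint rectangles in the plane can always be separated. We answer this question for boxes in $\mathbb{R}^3$, up to factors of $\log\log n$. Axis-parallel cuts always separate $\Omega(n/(\log n\log\log n))$ of the boxes, and there are $n$ disjoint boxes of equal volume of which only $O(n\log\log n/\log n)$ can be separated, even by planes of arbitrary orientation. If the chosen boxes may be broken into $D$ fragments on average, where $\log n\leq D\leq n$, we find the exact order of the answer, which is $n\log D/\log n$. We also show that the recursive partitions into pieces of bounded complexity, which preserve a constant fraction of any family of disjoint rectangles, cannot do the same for boxes in $\mathbb{R}^3$. In $\mathbb{R}^d$, we show that the power of $\log n$ that is lost lies between $\lfloor (d-1)/2\rfloor$ and $d-2$.
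\end{abstract}

\section{Introduction}
A \emph{box} in $\mathbb{R}^d$ is a product of $d$ nonempty bounded open intervals, and a \emph{rectangle} is a box in $\mathbb{R}^2$. A \emph{packing} is a finite family of pairwise disjoint boxes. A \emph{partition tree} for a packing is a finite rooted binary tree in which every node has an open convex \emph{region}. The region of the root contains all the boxes, and the region of an internal node is divided by a hyperplane into the regions of its two children. The part of this hyperplane that lies in the region being divided is called a \emph{cut}. The tree is \emph{orthogonal} if each cut is perpendicular to a coordinate axis.

A partition tree is a \emph{binary space partition}, or \emph{BSP} for short, of a packing $\cS$ if the region of each leaf meets at most one box of $\cS$. The nonempty intersections of the boxes with these regions are the \emph{fragments} of the BSP. We say that $\cS$ is \emph{separable} if it has a BSP in which no cut meets a box, and \emph{orthogonally separable} if this BSP can be chosen to be orthogonal. The \emph{separation number} $\sep(\F)$ of a packing $\F$ is the maximum size of a separable subfamily of $\F$. More generally, for a real number $D\geq 1$, we denote by $\sep_D(\F)$ the maximum size of a subfamily $\cS\subseteq\F$ that has a BSP with at most $D|\cS|$ fragments, so that $\sep_1=\sep$. The parameters $\osep(\F)$ and $\osep_D(\F)$ are defined in the same way using orthogonal trees.

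We write $\sep(d,n)$ for the minimum of $\sep(\F)$ over all packings of $n$ boxes in $\mathbb{R}^d$, and use the same notation for the other parameters. Clearly, $\osep_D(d,n)\leq\sep_D(d,n)$.

\subsection{Motivation and related work}
Urrutia asked whether a constant fraction of any family of disjoint convex sets in the plane can be separated. Pach and Tardos~\cite{pt} gave a negative answer using line segments. They also showed that $\Omega(n/\log n)$ out of $n$ disjoint rectangles can be separated, and the conjecture that the right bound for rectangles is linear goes back to their paper. Abed et al.~\cite{abed} observed that bounds of this kind give approximation guarantees for a simple dynamic program for the {\sc Maximum Independent Set} problem. Linear bounds are known for squares~\cite{abed,khanpittu,wads} and for fat convex sets~\cite{fat}. For recent work on general rectangles, we refer to Gajjala, Raman and Ray~\cite{grr}.

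In the plane, the problem becomes much easier if the rules are relaxed. Every packing of rectangles has a BSP with a linear number of fragments~\cite{py92,damore}. Also, a constant fraction of the rectangles can be kept intact if the pieces are allowed to be polygons with a bounded number of sides. This fact is the basis of the constant-factor approximation algorithms of Mitchell~\cite{mitchell} and G\'alvez et al.~\cite{galvez}, and pieces with polylogarithmically many sides were used earlier by Adamaszek, Har-Peled and Wiese~\cite{ahw}.

Much less is known for $d\geq 3$. The usual divide-and-conquer argument gives $\osep(d,n)=\Omega(n/\log^{d-1}n)$. Paterson and Yao~\cite{py92} showed that three interleaved bundles of rods in $\mathbb{R}^3$ can force a BSP to have $\Omega(n^{3/2})$ fragments, but each of the three bundles is separable by itself. As far as we know, the published results leave open whether the loss in $\mathbb{R}^3$ is a positive power of $\log n$, and if so, which power. They also leave open whether the two relaxations above recover a constant fraction. We answer these questions. Prisms over planar packings cannot be used for this purpose, as Theorem~\ref{thm:plane} shows.

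Our lower bound on the separation number uses a notion from the work of Chakraborty and Francis~\cite{cf} on the stab number of rectangle intersection graphs. This is the distinction between families that are merely stabbed by a set of parallel lines and families that are \emph{exactly} stabbed, which means that each member meets just one line. We apply it with stab lines replaced by hyperplanes and by short segments. Our upper bound has a loose parallel in that paper, where an object reaching across all the stab lines of a region cannot be bypassed. In~\cite{cf} this makes three suitably placed spanning subgraphs a forbidden structure. Our forbidden structure consists of boxes that span a common region, one in each direction. The sources of the other tools are given where they are used.

\subsection{Contributions and organization of the paper}
Section~\ref{sec:prelim} contains notation, and Section~\ref{sec:basic} contains two standard ways of choosing stabbing objects. In Section~\ref{sec:lower}, we show that about a quarter of a planar packing can be separated if it is exactly stabbed by few segments. We deduce that $\osep(d,n)=\Omega(n/(\log^{d-2}n\,\log\log n))$ (Corollary~\ref{cor:lower}), and then prove a lower bound for BSPs with few fragments (Theorem~\ref{thm:lowerD}). Section~\ref{sec:upper} contains our main result, a construction showing that
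$$\sep_D(d,n)=O\left(n\left(\frac{\log (D\log n)}{\log n}\right)^{\lfloor (d-1)/2\rfloor}\right)$$
for all $d\geq 3$ and $D\geq 1$ (Theorem~\ref{thm:upper}). For $d=3$, these bounds give $\sep(3,n)=n/(\log n)^{1+o(1)}$, and they agree up to a constant factor when $\log n\leq D\leq n$ (Corollary~\ref{cor:three}). We then extend the upper bound to partitions into non-convex pieces (Corollary~\ref{cor:nonconvex}). For $d=3$ and $D=1$ a factor of $(\log\log n)^2$ remains between our bounds, and for $d\geq 4$ we do not determine the exponent. These gaps are discussed in Section~\ref{sec:conclude}.

\section{Preliminaries}\label{sec:prelim}
Logarithms are to the base 2, and $[d]=\{1,2,\ldots,d\}$. The dimension $d$ is fixed, and the constants in asymptotic notation depend only on $d$. The elements of $[d]$ are called \emph{directions}. For a box $B$ and a direction $i$, we denote by $B_i$ the projection of $B$ on the $i$th axis. We do not distinguish between a leaf of a partition tree and its region.

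In the plane, the \emph{span} of a set is its projection on the horizontal axis. Horizontal segments do not contain their endpoints. A horizontal segment \emph{stabs} a rectangle if it meets the rectangle and its span contains the span of the rectangle.

The following facts are immediate from the definitions. For the first one, note that a cut meets a box if and only if both the regions created by the cut meet that box.

\begin{observation}\label{obs:basic}
~
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item In a BSP, a box that is met by $c$ cuts has $c+1$ fragments.
\item Every subfamily of a separable packing is separable.
\item If a separable packing has at least two boxes, then some hyperplane meets none of its boxes and has at least one of them on each side.
\item Suppose that each leaf of an (orthogonal) partition tree contains an (orthogonally) separable packing. Then the union of these packings is (orthogonally) separable.
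\end{enumerate}
\end{observation}

The next theorem is needed only in the proof of Theorem~\ref{thm:lowerD}.

\begin{theorem}[\cite{py92,damore}]\label{thm:py}
There is a constant $c_0\geq 1$ such that every packing of $m$ rectangles has an orthogonal BSP with at most $c_0m$ fragments.
\end{theorem}

\section{Basic results}\label{sec:basic}
We begin with a form of the divide-and-conquer argument for intervals; see~\cite{agarwal,chan,pt}.

\begin{lemma}\label{lem:bands}
Let $\mathcal{I}$ be a family of at most $n$ bounded open intervals, and let $g$ be an integer with $1\leq g\leq 1+\log n$. There is a finite set $X\subseteq\mathbb{R}$ such that at least $\frac{g}{2(1+\log n)}|\mathcal{I}|$ members of $\mathcal{I}$ contain at least one and at most $2^g-1$ points of $X$.
\end{lemma}
\begin{proof}
Build a binary search tree as follows. Its root stores a median $x$ of the midpoints of the intervals, and the intervals containing $x$ are assigned to the root. The two subtrees are built from the intervals lying to the left and to the right of $x$. Each side has at most half of the intervals, so the tree has at most $1+\log n$ levels. An interval assigned to a node $v$ contains the point stored at $v$, and contains no point stored outside the subtree of $v$.

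Divide the levels into at most $2(1+\log n)/g$ bands of at most $g$ consecutive levels, and take a band to which the largest number of intervals is assigned. Let $X$ consist of the points stored in this band or above it. Each interval assigned to the band contains between $1$ and $2^g-1$ points of $X$.
\end{proof}

When $g=1$, the lemma gives an exactly stabbed subfamily. As in the colouring of exactly stabbed representations in~\cite{cf}, we can then pass to alternate stabs. Let $\rho_d(n)$ be the minimum of $\osep(\F)/|\F|$ over all nonempty packings $\F$ of at most $n$ boxes in $\mathbb{R}^d$. Note that $\rho_1(n)=1$.

\begin{lemma}\label{lem:reduce}
For $d\geq 2$, we have $\rho_d(n)\geq\frac{\rho_{d-1}(n)}{4(1+\log n)}$.
\end{lemma}
\begin{proof}
Let $\F$ be a packing of at most $n$ boxes. Apply Lemma~\ref{lem:bands} with $g=1$ to their projections on the first axis, and take the hyperplanes perpendicular to this axis through the points of $X$. At least $|\F|/(2(1+\log n))$ boxes meet exactly one of these hyperplanes. Number the hyperplanes in order. Among these boxes, keep those on the odd hyperplanes or those on the even hyperplanes, whichever are more numerous. Cutting along the hyperplanes of the other parity damages no kept box, and leaves groups that each have a common stabbing hyperplane. The projections of the boxes of a group on the last $d-1$ coordinates are pairwise disjoint. So a fraction $\rho_{d-1}(n)$ of each group is orthogonally separable, and we are done by Observation~\ref{obs:basic}(iv).
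\end{proof}

The second tool is the method of median cuts and free cuts from the theory of binary space partitions~\cite{py90}, which we stop before the partition is complete.

\begin{lemma}\label{lem:median}
Let $\F$ be a packing of $n\geq 1$ rectangles, let $h=1+\log n$, and let $q\geq 1$. Then $\F$ has an orthogonal partition tree, all of whose regions are rectangles, such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item no vertical cut meets a member of $\F$,
\item there are at most $2nh/q$ horizontal cuts,
\item each member of $\F$ meets at most $2h$ horizontal cuts, and is stabbed by every one that it meets, and
\item each leaf meets at most $q$ members of $\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
The top and bottom sides of a member of $\F$ will be called its \emph{ends}. We start with a rectangle containing all of $\F$, and maintain the property that the span of a region contains the span of every member that meets it. A region $Q$ is processed as follows.

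Suppose that some $R\in\F$ meets $Q$ but has no end in $Q$. Then $R$ reaches from the bottom of $Q$ to its top. We cut $Q$ along those vertical sides of $R$ that pass through $Q$. The part between the two sides lies in $R$, and becomes a leaf. No member of $\F$ meets these cuts, and the other parts meet fewer members than $Q$ does.

Otherwise, every member that meets $Q$ has an end in $Q$. If $Q$ contains at most $q$ ends, it becomes a leaf. If it contains more, we cut it horizontally at a median of the heights of these ends, so that each part contains at most half of them.

Both steps preserve the property of spans. This gives (a), (d) and the second part of (c). Define the \emph{generation} of a horizontal cut to be the number of horizontal cuts above it in the tree. The region divided by a cut of generation $j$ contains at least $2$ and at most $2n/2^j$ ends, so there are at most $h$ generations. The regions divided by the cuts of one generation are pairwise disjoint. Each contains more than $q$ ends, including an end of every member that meets it. Hence a generation has at most $2n/q$ cuts, and each member of $\F$ meets at most two of them.
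\end{proof}

\section{Lower bounds on the separation number}\label{sec:lower}

\subsection{Exactly stabbed packings}
Let $\Sigma$ be a set of pairwise disjoint horizontal segments. We say that a packing of rectangles is \emph{exactly stabbed} by $\Sigma$ if each rectangle meets exactly one segment of $\Sigma$, and is stabbed by it. The next lemma replaces the choice of alternate stab lines in this more general setting.

\begin{lemma}\label{lem:exact}
If a packing $\G$ of rectangles is exactly stabbed by a set $\Sigma$ of $s\geq 1$ segments, then $\osep(\G)\geq |\G|/4-11s\log(10s)$.
\end{lemma}
\begin{proof}
Enclose everything in a large rectangular frame. From each endpoint of each segment, draw one vertical \emph{wall} upwards and one downwards, each stopping when it first reaches a segment of $\Sigma$ or the frame. The segments and the walls divide the inside of the frame into open rectangles, which we call \emph{faces}. The points at which the walls stop divide the segments into at most $5s$ \emph{pieces}. Each piece has a single face directly above it and a single face directly below it.

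No endpoint of a segment lies in a rectangle of $\G$. Therefore a wall that meets a rectangle $R\in\G$ enters $R$ from outside and stops inside $R$, on the segment that stabs $R$. Thus each wall meets at most one rectangle. We discard these rectangles, of which there are at most $4s$. Every remaining rectangle is stabbed by a piece, and lies in the union of that piece and its two faces. The rectangles stabbed by one piece form a \emph{row}, and the smallest rectangle containing a nonempty row is its \emph{hull}. The hull also lies in the union of the piece and its two faces, and its span is contained in the span of the piece.

\begin{claim}
There is a set of rows with pairwise disjoint hulls that together contain at least $|\G|/4-s$ rectangles.
\end{claim}

\noindent Label each face ``upper'' or ``lower'', independently and uniformly at random. Keep a row if the face above its piece is labelled upper and the face below it is labelled lower. Each row is kept with probability $1/4$, so some labelling keeps at least $(|\G|-4s)/4$ rectangles. Suppose that the hulls of two kept rows have a common point. This point lies in a face. Because of the labels, the face is directly above both pieces or directly below both. The two pieces are then disjoint parts of one horizontal line, and so the hulls have disjoint spans. This contradiction proves the claim.
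\medskip

Apply Lemma~\ref{lem:median} to these hulls, with $q=1$ and with the two axes exchanged. No horizontal cut meets a hull, and each hull meets at most $2\log(10s)$ vertical cuts. The rectangles of a row have pairwise disjoint spans, so a vertical cut meets at most one of them. Hence at most $10s\log(10s)$ rectangles of the kept rows are met by cuts, and we discard them as well. The rectangles that remain in any one leaf belong to a single row, and can be separated by vertical cuts. The lemma follows from Observation~\ref{obs:basic}(iv).
\end{proof}

The following planar bound is only a step towards higher dimensions. We have not tried to optimize it, and we make no claim of priority for it.

\begin{theorem}\label{thm:plane}
$\rho_2(n)=\Omega(1/\log\log n)$.
\end{theorem}
\begin{proof}
It is enough to consider a packing $\F$ of exactly $n$ rectangles, where $n$ is large. Let $h=1+\log n$, and apply Lemma~\ref{lem:median} with $q=h^3$. Let $\F_0$ consist of the rectangles that meet no cut, and let $\F_1=\F\setminus\F_0$. Each leaf contains at most $h^3$ members of $\F_0$. By Lemma~\ref{lem:reduce} and Observation~\ref{obs:basic}(iv),
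$$\osep(\F)\geq\frac{|\F_0|}{4(1+3\log h)}.$$

Each member of $\F_1$ is stabbed by at least one and at most $2h$ cuts. We make the stabbing exact by sampling, as is done for the unique coverage problem~\cite{demaine}. For some integer $j\geq 0$, at least $|\F_1|/(2+\log h)$ rectangles are stabbed by at least $2^j$ and fewer than $2^{j+1}$ cuts. Select each horizontal cut independently with probability $p=2^{-j-1}$. If one of these rectangles is stabbed by $m$ cuts, then exactly one of the $m$ is selected with probability
$$mp(1-p)^{m-1}\geq\tfrac12(1-p)^{1/p-1}\geq\tfrac{1}{2e}>\tfrac16.$$
So some set of at most $2n/h^2$ cuts exactly stabs a subfamily of size at least $|\F_1|/(6(2+\log h))$. By Lemma~\ref{lem:exact},
$$\osep(\F)\geq\frac{|\F_1|}{24(2+\log h)}-O\left(\frac{n}{h}\right).$$
Since one of $\F_0,\F_1$ has at least $n/2$ members, we get $\osep(\F)=\Omega(n/\log h)$.
\end{proof}

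Applying Lemma~\ref{lem:reduce} a further $d-2$ times, we obtain the following.

\begin{corollary}\label{cor:lower}
For $d\geq 3$, we have $\osep(d,n)=\Omega\left(\frac{n}{\log^{d-2}n\,\log\log n}\right)$.
\end{corollary}

\subsection{Partitions with few fragments}
When boxes may be broken, the stabbing need not be exact, and we can use wider bands.

\begin{theorem}\label{thm:lowerD}
For $d\geq 3$ and $\log n\leq D\leq n$, we have $\osep_D(d,n)=\Omega\big(n(\log D/\log n)^{d-2}\big)$.
\end{theorem}
\begin{proof}
Let $g=\lfloor\log(D/c_0)/(d-2)\rfloor$. For large $n$, we have $1\leq g\leq\log n$ and $g=\Omega(\log D)$. Starting from a packing of $n$ boxes, we perform the following step for each $i\in[d-2]$.

Apply Lemma~\ref{lem:bands} to the projections of the current boxes on the $i$th axis, and let $X_i$ be the resulting set. Retain the boxes whose projections contain between $1$ and $2^g-1$ points of $X_i$. Call the components of $\mathbb{R}\setminus X_i$ \emph{gaps}. Each retained projection meets at least $2$ and at most $2^g$ gaps. Label each gap ``first'' or ``last'', and keep a box if the first gap met by its projection is labelled first and the last gap met is labelled last. A random labelling keeps each box with probability $1/4$, so we can keep at least a quarter of the retained boxes. Now all the kept projections that meet a gap labelled first contain its right endpoint, and all those that meet a gap labelled last contain its left endpoint. In both cases they intersect pairwise.

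The final family $\cS$ has at least $n\big(g/(8(1+\log n))\big)^{d-2}$ boxes. Cut along all the hyperplanes $x_i=x$, where $i\in[d-2]$ and $x\in X_i$. Each box of $\cS$ meets at most $2^{g(d-2)}\leq D/c_0$ of the resulting regions. Two boxes meeting the same region have intersecting projections on each of the first $d-2$ axes, so their projections on the last two coordinates are disjoint. Applying Theorem~\ref{thm:py} in each region gives an orthogonal BSP of $\cS$ with at most $D|\cS|$ fragments.
\end{proof}

\section{Packings with low separation number}\label{sec:upper}
Throughout this section, $d\geq 3$ and $k=\lfloor(d-1)/2\rfloor$. Our aim is the following theorem.

\begin{theorem}\label{thm:upper}
For all $n\geq 4$ and $D\geq 1$, there is a packing $\G$ of $n$ boxes of equal volume in $\mathbb{R}^d$ such that
$$\sep_D(\G)=O\left(n\left(\frac{\log(D\log n)}{\log n}\right)^{k}\right).$$
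\end{theorem}

We first describe the forbidden structure. We then construct a packing in which all large subfamilies contain it.

\subsection{A forbidden structure for separable packings}
For an open interval $I$, let $I^*$ be the interval with the same midpoint and $2d+1$ times the length.

\begin{definition}
A box $B$ \emph{spans} a box $Q$ in direction $i$ if $B$ meets $Q$ and $Q_i^*\subseteq B_i$. A direction is \emph{free} at $Q$ for a packing $\cS$ if no member of $\cS$ spans $Q$ in that direction.
\end{definition}

It is a familiar fact that no plane misses three lines with linearly independent directions. The next lemma is a version of this for boxes.

\begin{lemma}\label{lem:free}
Let $\cS$ be a separable packing, and let $Q$ be a box that meets at least two members of $\cS$. Then some direction is free at $Q$ for $\cS$.
\end{lemma}
\begin{proof}
Let $\cS'$ consist of the members of $\cS$ that meet $Q$. By Observation~\ref{obs:basic}(ii) and (iii), some hyperplane $H$ misses all members of $\cS'$ and has at least one of them on each side. As $Q$ is convex, $H$ meets $Q$. Let $H$ be the zero set of $f(x)=\alpha_0+\sum_{j\in[d]}\alpha_jx_j$, and let $2r_j$ be the length of $Q_j$. Choose a direction $i$ that maximizes $|\alpha_i|r_i$. Since $f$ vanishes somewhere in $Q$, we have $|f(x)|\leq 2d|\alpha_i|r_i$ for all $x\in Q$.

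Suppose that $B\in\cS$ spans $Q$ in direction $i$, and let $x\in B\cap Q$. By changing the $i$th coordinate of $x$ by at most $2dr_i$, we reach a point of $H$. The new coordinate lies in $Q_i^*\subseteq B_i$, so this point belongs to $B$. This is impossible, since $B\in\cS'$.
\end{proof}

The following lemma lets us deal with fragments by studying only separable packings. A \emph{$b$-subdivision} of a box $B$ is obtained by choosing $b$ disjoint open subintervals of each $B_i$ and taking their $b^d$ products. A $b$-subdivision of a packing is obtained by doing this to each of its boxes.

\begin{lemma}\label{lem:subdivide}
If $\G^+$ is a $b$-subdivision of a packing $\G$ and $b\geq 2dD$, then $\sep_D(\G)\leq 2b^{-d}\sep(\G^+)$.
\end{lemma}
\begin{proof}
We first show that a hyperplane meets at most $db^{d-1}$ of the small boxes obtained from one box of $\G$. After reflecting some axes, we may assume that its normal vector has no negative entry. Index the small boxes by $[b]^d$ in the order of their positions. If two indices differ by a positive multiple of $(1,\ldots,1)$, then every point of one box exceeds every point of the other in all coordinates, so the hyperplane cannot meet both. Since $[b]^d$ is covered by at most $db^{d-1}$ lines parallel to $(1,\ldots,1)$, the bound follows.

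Now let $\cS\subseteq\G$ have a BSP with at most $D|\cS|$ fragments. By Observation~\ref{obs:basic}(i), there are at most $D|\cS|$ pairs consisting of a box of $\cS$ and a cut that meets it. Hence the cuts meet at most $D|\cS|db^{d-1}\leq |\cS|b^d/2$ of the $|\cS|b^d$ small boxes obtained from $\cS$. Each of the others lies in a leaf. Those in the same leaf come from a single box of $\cS$, so they are part of a grid and are separable. By Observation~\ref{obs:basic}(iv), we have $\sep(\G^+)\geq|\cS|b^d/2$.
\end{proof}

\subsection{Constructing the packing}
We use boxes from a hierarchical grid that have the same volume and many different shapes. Such families are a common source of lower bounds; see, for example, Tomon~\cite{tomon}. Our boxes have to be disjoint, and we arrange this by placing the boxes of each shape according to a Reed--Solomon code~\cite{rs}.

Let $L\geq d$ be an integer, and let $b\geq 2L^{d-1}$ be a prime. We consider words over the field $\mathbb{F}_b$, and give each word $w$ an open interval $I(w)$. The empty word gets $(0,1)$. Once $I(w)$ is defined, we divide it into $b$ equal open intervals, one for each $\gamma\in\mathbb{F}_b$, and define $I(w\gamma)$ so that $I(w\gamma)^*$ is the interval of $\gamma$. Thus $I(w)^*\subseteq I(u)$ if $u$ is a proper prefix of $w$, while $I(u)^*\cap I(w)^*=\emptyset$ if neither word is a prefix of the other.

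An \emph{address} is a tuple $w=(w_1,\ldots,w_d)$ of words. We associate two boxes with it:
$$B(w)=I(w_1)^*\times\cdots\times I(w_d)^*\qquad\text{and}\qquad Q(w)=I(w_1)\times\cdots\times I(w_d).$$
Two addresses $u$ and $w$ are \emph{compatible} if, for each $i\in[d]$, one of $u_i,w_i$ is a prefix of the other.

\begin{observation}\label{obs:words}
The box $B(w)$ meets $B(u)$ if and only if $w$ and $u$ are compatible, and the same is true with $Q(u)$ in place of $B(u)$. Moreover, $B(w)$ spans $Q(u)$ in direction $i$ if and only if $w$ and $u$ are compatible and $|w_i|\leq|u_i|$.
\end{observation}

A \emph{shape} is a vector $t=(t_1,\ldots,t_d)$ of positive integers with sum $L$. The set $T$ of shapes has $\binom{L-1}{d-1}$ elements, so
\begin{equation}\label{eq:shapes}
(L/d)^{d-1}\leq |T|\leq L^{d-1}\leq b/2.
\end{equation}
Let $C=\{(P(1),\ldots,P(d))\colon P\in\mathbb{F}_b[X],\ \deg P<k\}$. As $b>d$, the set $C$ has $b^k$ elements, and an element of $C$ is determined by any $k$ of its entries. For $d=3$, it is just the diagonal of $\mathbb{F}_b^3$.

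For every shape $t$, we shall choose a vector $z_t\in\mathbb{F}_b^d$. An address $w$ is \emph{admissible for $t$} if $|w_i|=2t_i-1$ for all $i$, and the vector formed by the last letters of $w_1,\ldots,w_d$ belongs to $C+z_t$. The number of addresses admissible for $t$ is
$$N=b^{2L-2d+k}.$$
All admissible addresses have $2L-d$ letters in total, so their boxes $B(w)$ have equal volume.

\begin{lemma}\label{lem:packing}
The vectors $z_t$ can be chosen so that there is a packing $\F$ of at least $|T|N/2$ boxes $B(w)$, where each $w$ is admissible for some shape.
\end{lemma}
\begin{proof}
For distinct shapes $t$ and $t'$, say that $t$ \emph{dominates} $t'$ if $t_i\leq t'_i$ for at least $k+1$ directions $i$. Since $d\geq 2k+1$, at least one of any two distinct shapes dominates the other. An address that is admissible for $t'$ is \emph{bad} if it is compatible with an address admissible for some shape dominating $t'$. Distinct addresses admissible for the same shape are never compatible. So by Observation~\ref{obs:words}, the boxes of the admissible addresses that are not bad form a packing.

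Choose the vectors $z_t$ independently and uniformly at random. Condition on $z_{t'}$, and fix an address $w'$ admissible for $t'$. Let $t$ dominate $t'$, and let $E$ be a set of $k+1$ directions in which $t_i\leq t'_i$. Suppose that $w$ is admissible for $t$ and compatible with $w'$. For each $i\in E$, the word $w_i$ must be the prefix of $w'_i$ of length $2t_i-1$. The last letters of these $k+1$ prefixes form a fixed vector of $\mathbb{F}_b^E$, and it has to lie in the projection of $C+z_t$ on $E$. This projection is a uniformly random translate of a set of $b^k$ vectors, so it contains the fixed vector with probability $1/b$. By~\eqref{eq:shapes}, the address $w'$ is bad with probability at most $|T|/b\leq 1/2$. Hence, for some choice of the vectors, at most half of the $|T|N$ admissible addresses are bad.
\end{proof}

\subsection{Bounding its separable subfamilies}
Fix the vectors $z_t$ and the packing $\F$ given by Lemma~\ref{lem:packing}. Let $\F^+$ be the $b$-subdivision of $\F$ obtained by appending one letter to each of the $d$ words of each address, in all possible ways. We identify the boxes of $\F^+$ with their addresses. Thus every $w\in\F^+$ has a shape $t$ such that $|w_i|=2t_i$ for all $i$, and the \emph{penultimate} letters of its words form a vector of $C+z_t$.

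\begin{lemma}\label{lem:count}
$\sep(\F^+)\leq\binom{d}{k}L^{d-k-1}b^dN$.
\end{lemma}
\begin{proof}
Let $\cS\subseteq\F^+$ be separable. For each $w\in\cS$, we choose distinct directions $i_1,\ldots,i_k$ and addresses $u^0,\ldots,u^k$. The address $u^0$ is obtained from $w$ by deleting the last two letters of every word. For $m=1,\ldots,k$, we let $i_m$ be a direction that is free at $Q(u^{m-1})$ for $\cS$, and we obtain $u^m$ from $u^{m-1}$ by restoring the two deleted letters in direction $i_m$.

Let us check that this is possible. By Observation~\ref{obs:words}, the box $B(w)$ meets $Q(u^{m-1})$, and spans it exactly in the directions $i_1,\ldots,i_{m-1}$. If no other member of $\cS$ meets $Q(u^{m-1})$, then all the remaining directions are free. Otherwise, Lemma~\ref{lem:free} provides a free direction. In both cases, a free direction is different from $i_1,\ldots,i_{m-1}$.

Write $A(w)=\{i_1,\ldots,i_k\}$. A \emph{probe} is an address $p$ whose words all have length $2L$. We say that $p$ \emph{detects} $w$ if $u^k_i$ is a prefix of $p_i$ for every $i\in[d]$. The address $u^k$ has $2L-2d+2k$ letters. So a uniformly random probe detects $w$ with probability
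\begin{equation}\label{eq:detect}
b^{-(2L-2d+2k)}=\frac{1}{b^kN}.
\end{equation}

Now fix a probe $p$ and a set $A$ of $k$ directions. Let $\cS(p,A)$ consist of all $w\in\cS$ such that $p$ detects $w$ and $A(w)=A$.

\medskip
\noindent\textit{Claim 1. At most $b^{d-k}$ members of $\cS(p,A)$ have any given shape $t$.}
\smallskip

\noindent Let $w$ be such a member. The probe determines $w_i$ for $i\in A$, and all but the last two letters of $w_i$ for $i\notin A$. In particular, it determines $k$ of the penultimate letters. Since the penultimate letters form a vector of $C+z_t$, all of them are determined. Only the last letters in the $d-k$ directions outside $A$ remain to be chosen.

\medskip
\noindent\textit{Claim 2. If $w,w'\in\cS(p,A)$ have shapes $t,t'$ with $t_j\leq t'_j$ for all $j\notin A$, then $t=t'$.}
\smallskip

\noindent Suppose that $t\neq t'$. As both shapes have sum $L$, there is a direction $i$ with $t'_i<t_i$, and it must belong to $A$. Consider the directions and addresses chosen for $w$. We have $i=i_m$ for some $m$. Let $u=u^{m-1}$, so that $i$ is free at $Q(u)$. Every word of $u$ is a prefix of the corresponding word of $p$.

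We show that $w'$ is compatible with $u$. For $j\in A$, both $w'_j$ and $u_j$ are prefixes of $p_j$, so one is a prefix of the other. For $j\notin A$, the word $u_j$ consists of the first $2t_j-2$ letters of $p_j$, while $w'_j$ agrees with $p_j$ in its first $2t'_j-2\geq 2t_j-2$ letters. So $u_j$ is a prefix of $w'_j$.

The letters in direction $i$ have not yet been restored in $u$. Therefore $|w'_i|=2t'_i\leq 2t_i-2=|u_i|$. By Observation~\ref{obs:words}, the box $B(w')$ spans $Q(u)$ in direction $i$, although this direction is free. This proves the claim.
\medskip

Fix a direction $j\notin A$, and consider two shapes occurring in $\cS(p,A)$ that agree outside $A\cup\{j\}$. Taken in a suitable order, they satisfy the hypothesis of Claim~2, and so they are equal. Hence at most $L^{d-k-1}$ shapes occur in $\cS(p,A)$. Using Claim~1 and summing over $A$, we see that every probe detects at most $\binom{d}{k}L^{d-k-1}b^{d-k}$ members of $\cS$. By~\eqref{eq:detect}, a random probe detects $|\cS|/(b^kN)$ members on average. The lemma follows.
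\end{proof}

\noindent\textbf{\textit{Proof of Theorem~\ref{thm:upper}.}}
\medskip

Let $x=\lceil 2dD\log^{d-1}n\rceil$. By Bertrand's postulate, there is a prime $b$ with $x\leq b\leq 2x$. Note that $\log b=O(\log(D\log n))$. Let $L=\lfloor\log n/(2\log b)\rfloor$. If $L<d$, then $\log n=O(\log(D\log n))$, and any packing of $n$ equal cubes satisfies the theorem. So assume that $L\geq d$. Since $L\leq\log n$, we have $b\geq 2L^{d-1}$, and we can construct $\F$ and $\F^+$ as above.

We have $|\F|\leq|T|N\leq b^{2L}\leq n$. Take $\lceil n/|\F|\rceil\leq 2n/|\F|$ translates of $\F$ that lie far apart, and delete boxes until exactly $n$ remain. Call the resulting packing $\G$. It has a $b$-subdivision $\G^+$ contained in the union of the corresponding translates of $\F^+$. By Observation~\ref{obs:basic}(ii), a separable subfamily of $\G^+$ has at most $\sep(\F^+)$ boxes in each translate. Since $b\geq 2dD$, Lemmas~\ref{lem:subdivide}, \ref{lem:packing} and~\ref{lem:count}, together with~\eqref{eq:shapes}, give
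$$\sep_D(\G)\leq\frac{2}{b^d}\cdot\frac{2n}{|\F|}\cdot\binom{d}{k}L^{d-k-1}b^dN\leq 8\binom{d}{k}d^{d-1}\,\frac{n}{L^k}.$$
As $L=\Omega(\log n/\log(D\log n))$, this is the required bound.\hfill\qed
\medskip

For $d=3$, we have $k=d-2=1$. So Corollary~\ref{cor:lower} and Theorems~\ref{thm:lowerD} and~\ref{thm:upper} combine as follows.

\begin{corollary}\label{cor:three}
There are constants $c_1,c_2>0$ such that for all large $n$,
$$\frac{c_1n}{\log n\,\log\log n}\leq\osep(3,n)\leq\sep(3,n)\leq\frac{c_2n\log\log n}{\log n}.$$
Moreover, for $\log n\leq D\leq n$, both $\osep_D(3,n)$ and $\sep_D(3,n)$ are $\Theta(n\log D/\log n)$.
\end{corollary}

\subsection{Non-convex pieces are not sufficient}
We finally consider recursive partitions whose pieces are polyhedra with a limited number of facets.

\begin{definition}
A packing $\cS$ is \emph{$m$-separable} if its boxes are the leaves of a rooted binary tree with the following property. For every node $v$, there are at most $m$ hyperplanes such that no open cell of their arrangement meets both a box in the subtree of $v$ and a box outside it.
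\end{definition}

If a recursive partition into polyhedra leaves the boxes of $\cS$ intact in different pieces, then the hyperplanes supporting the facets of the pieces have this property. For example, G\'alvez et al.~\cite{galvez} show that a sixth of any planar packing survives a recursive partition in which every piece has at most 26 sides and at most three children. So every planar packing has a $52$-separable subfamily of linear size. The corresponding statement in $\mathbb{R}^3$ is false, even if $m$ is allowed to be $n^{o(1)}$.

\begin{corollary}\label{cor:nonconvex}
For all $n\geq 4$ and $m\geq 1$, there is a packing of $n$ boxes in $\mathbb{R}^d$ in which every $m$-separable subfamily has $O\big(n(\log(m\log n)/\log n)^k\big)$ boxes.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:upper}, it suffices to show that an $m$-separable packing $\cS$ of at most $n$ boxes has a BSP in which every box has $O((m\log n)^d)$ fragments.

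For every $\cS'\subseteq\cS$ with $|\cS'|\geq 2$, fix a node of the tree whose subtree contains between one third and two thirds of $\cS'$. Such a node is found by walking down from the root, always into the child whose subtree contains more members of $\cS'$. This node splits $\cS'$ into two parts.

We build the BSP in rounds. Each current region is labelled by a subfamily containing all the boxes that meet it, and the root is labelled by $\cS$. A region labelled $\cS'$, where $|\cS'|\geq 2$, is cut by all the hyperplanes of the node fixed for $\cS'$. Each new region meets boxes from at most one of the two parts of $\cS'$, and is labelled by such a part. After $O(\log n)$ rounds, all labels have at most one box.

In any round, all the regions meeting a given box $B$ have the same label. So the cuts that meet $B$ lie in $O(m\log n)$ hyperplanes altogether. The number of fragments of $B$ is at most the number of cells in the arrangement of these hyperplanes, which is $O((m\log n)^d)$.
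\end{proof}

\section{Conclusions}\label{sec:conclude}
We have shown that the number of boxes that can always be separated in $\mathbb{R}^3$ is $n/(\log n)^{1+o(1)}$, whether or not the cuts are required to be axis-parallel. Our construction is optimal up to a constant factor once $\log n$ fragments per box are allowed. We do not know if it remains optimal when no box may be broken.

\begin{question}
Is $\sep(3,n)=\Theta(n\log\log n/\log n)$?
\end{question}

In higher dimensions, the exponent $\lfloor(d-1)/2\rfloor$ comes from the condition $d\geq 2k+1$, which was used only to make the boxes disjoint in Lemma~\ref{lem:packing}. The exponent $d-2$ comes from treating the directions one at a time. The two first differ in dimension four.

\begin{question}
Is $\sep(d,n)=n/(\log n)^{\lfloor(d-1)/2\rfloor+o(1)}$ for every $d$? In particular, is $\sep(4,n)=n/(\log n)^{1+o(1)}$?
\end{question}

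The problem also has a weighted version~\cite{abed,khanpittu}. Our upper bounds apply to it, but the proof of Lemma~\ref{lem:exact} discards a small number of rectangles that might carry most of the weight.

\begin{question}
Does every packing of $n$ weighted boxes in $\mathbb{R}^3$ have a separable subfamily carrying a fraction $(\log n)^{-1-o(1)}$ of the total weight?
\end{question}

\end{document}
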